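\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}
\title{Lossy SU(1,1) interferometry with parity measurement:\\
the optimal sensitivity over all input states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the Heisenberg-picture operator of parity measurement in an
SU(1,1) interferometer with unequal gains, internal and external losses, and
thermal noise. The diagonal form allows the phase sensitivity to be optimized
over all two-mode input states. We obtain a closed-form bound that holds at
every photon number, and the exact optimum at large photon number, which lies
within a factor of two of the bound. Three applications follow. With loss in
the sensing arm only, parity measurement at matched gains saturates the quantum
Cram\'{e}r-Rao bound for a vacuum and an arbitrary phase-averaged state, and
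the vacuum is the best partner of a bright beam exactly when an effective
efficiency is at most $2/3$. At weak loss, a cat state and a coherent state
become optimal and outperform every Gaussian input. With equal losses in the
two arms, we find the high-gain loss threshold beyond which no bright input
beats the shot-noise limit.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The precision of an optical interferometer is usually compared with the
shot-noise limit (SNL) $\Delta\phi=1/\sqrt{\bar n}$, where $\bar n$ counts the
photons in its two arms. Squeezed light overcomes this limit \cite{Caves}. So
does the SU(1,1) interferometer of Yurke et al.\ \cite{Yurke}, which splits and
recombines the light with two optical parametric amplifiers (OPAs). Loss
restricts all such gains. If a mean number $N$ of photons enters a sensing arm
of transmissivity $\eta$, the quantum Fisher information cannot exceed
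$4\eta N/(1-\eta)$ \cite{Escher,DJK}. That bound allows any measurement, so it
does not say what a given detector can achieve.

A much studied detector records only whether the photon number at one output is
even or odd \cite{Birrittella}. Its mean signal is proportional to the Wigner
function at the origin \cite{Royer}, and to a smoothed quasiprobability when the
detector is inefficient \cite{Cahill,Banaszek}. For SU(1,1) interferometers
with Gaussian inputs, Li et al.\ calculated the resulting sensitivity both
without loss \cite{Li16} and with loss \cite{Li18}. Wang and Zhang \cite{WZ}
then combined a lossless interferometer and the parity measurement into one
normal ordered Hermitian operator, which gives the signal for any input. With
this operator, parity was shown to saturate the lossless quantum
Cram\'{e}r-Rao bound when one input is a vacuum or a Fock state \cite{WZ,WZX}.
Recently, Guo et al.\ \cite{Guo} included internal loss in the normal ordered
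operator, for equal gains and an ideal detector, and compared several heralded
non-Gaussian inputs with a Gaussian benchmark. Lossy SU(1,1) interferometers
have also been analyzed with unequal gains \cite{Giese}, with homodyne
detection of general inputs \cite{Jana}, and through the quantum Fisher
information of coherent seeds \cite{Kranias}.

These methods evaluate the sensitivity after an input has been chosen. To our
knowledge, they leave open how well parity measurement can perform in a lossy
SU(1,1) interferometer, and which input performs best. In this paper we answer
both questions at large photon number and give a bound valid at every photon
number. The input may be non-Gaussian, mixed or entangled. The key fact is that
the equivalent operator is a function of the photon number of a single
collective mode, even with losses, thermal noise and unequal gains.

The paper is organized as follows. Section 2.1 gives the normal ordered and
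diagonal forms of the operator. Section 2.2 contains the main results,
Eqs.~(\ref{bound}) and (\ref{opt}). Section 3 identifies the optimal inputs in
three regimes. The derivations are collected in Appendices A--D.

\section{Equivalent Hermitian operator and optimal sensitivity of parity
measurement in a lossy SU(1,1) interferometer}

The first OPA, of gain $g_1$, turns the input modes $\hat a,\hat b$ into
\begin{equation}
\hat a_1=\hat a\cosh g_1+\hat b^\dagger\sinh g_1,\qquad
\hat b_1=\hat b\cosh g_1+\hat a^\dagger\sinh g_1 .
\label{opa1}
\end{equation}
Arm $a$ acquires the unknown phase $\phi$, and the arms have transmissivities
$\eta_a$ and $\eta_b$:
\begin{equation}
\hat a_2=\sqrt{\eta_a}\,e^{i\phi}\hat a_1+\sqrt{1-\eta_a}\,\hat h_a,\qquad
\hat b_2=\sqrt{\eta_b}\,\hat b_1+\sqrt{1-\eta_b}\,\hat h_b .
\end{equation}
The second OPA produces $\hat a_3=\hat a_2\cosh g_2-\hat b_2^\dagger\sinh g_2$
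and $\hat b_3=\hat b_2\cosh g_2-\hat a_2^\dagger\sinh g_2$. A detector of
efficiency $\eta_e$ at port $a$ measures the parity of
$\hat f=\sqrt{\eta_e}\,\hat a_3+\sqrt{1-\eta_e}\,\hat h_e$. For port $b$,
$\hat a_3$ is replaced by $\hat b_3$. The noise modes
$\hat h_a,\hat h_b,\hat h_e$ are in independent thermal states with mean photon
numbers $\nu_a,\nu_b,\nu_e$. The pump phases have been absorbed into $\hat b$
and $\phi$.

The input $\hat\rho_{\rm in}$ is any state of finite mean photon number. We
write $N=\langle\hat a_1^\dagger\hat a_1\rangle$ for the photon number in the
sensing arm and $\bar n=N+\langle\hat b_1^\dagger\hat b_1\rangle$ for the total.

\subsection{Normal ordered form and diagonal form of the operator}

Put $(G_a,G_b)=(\cosh^2g_2,\sinh^2g_2)$ for detection at port $a$, and exchange
the two values for port $b$. Everything after the first OPA enters through
\begin{align}
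p&=\sqrt{\eta_e\eta_aG_a},\qquad q=\sqrt{\eta_e\eta_bG_b},\qquad
\tau=p^2-q^2,\notag\\
w&=\eta_eG_a(1-\eta_a)(2\nu_a+1)+\eta_eG_b(1-\eta_b)(2\nu_b+1)
+(1-\eta_e)(2\nu_e+1).
\label{pqw}
\end{align}
Here $p$ and $q$ are the amplitudes with which the two arms reach the detector,
and $w$ is the added noise.

Following Ref.~\cite{WZ}, we write the parity signal as
$\Pi(\phi)={\rm Tr}[\hat\rho_{\rm in}\hat\mu(\phi)]$. The Hermitian operator
$\hat\mu$ has the normal ordered form (see Appendix A)
\begin{equation}
\hat\mu(\phi)=\frac1\Sigma\exp(M^*\hat a^\dagger\hat b^\dagger)
:\!\exp(-C\hat a^\dagger\hat a-D\hat b^\dagger\hat b)\!:
\exp(M\hat a\hat b),
\label{normal}
\end{equation}
with
\begin{align}
&u=pe^{i\phi}\cosh g_1-q\sinh g_1,\qquad
v=pe^{i\phi}\sinh g_1-q\cosh g_1,\notag\\
&\Sigma=w+|u|^2+|v|^2,\qquad C=\frac{2|u|^2}{\Sigma},\qquad
D=\frac{2|v|^2}{\Sigma},\qquad M=-\frac{2uv^*}{\Sigma}.
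\end{align}
For port $b$, equal gains $g$ and no loss, one finds
$\Sigma=1+2\sin^2(\phi/2)\sinh^22g$, and Eq.~(\ref{normal}) is the operator of
Ref.~\cite{WZ}. Adding pure internal loss gives the setting of
Ref.~\cite{Guo}.

Optimizing the input requires the spectrum of $\hat\mu$. From now on we assume
$p,q,w>0$ and leave aside the exceptional setting $\tau=0$. Define two
independent bosonic modes by
\begin{equation}
(\hat c,\hat d)=\frac{1}{\sqrt{|\tau|}}\times
\begin{cases}
(p\hat a_1-q\hat b_1^\dagger,\ p\hat b_1-q\hat a_1^\dagger),&\tau>0,\\
(q\hat b_1-p\hat a_1^\dagger,\ q\hat a_1-p\hat b_1^\dagger),&\tau<0,
\end{cases}
\label{cd}
\end{equation}
and let $\hat n=\hat c^\dagger\hat c$. Then (see Appendix A)
\begin{equation}
\hat\mu(\phi)=e^{-i\phi\hat a_1^\dagger\hat a_1}\,\kappa\lambda^{\hat n}\,
e^{i\phi\hat a_1^\dagger\hat a_1},\qquad
\kappa=\frac1{w+|\tau|},\qquad \lambda=\frac{w-|\tau|}{w+|\tau|},
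\label{diag}
\end{equation}
with $0^0=1$. Thus $\hat\mu$ is proportional to the quasiprobability operator of
Cahill and Glauber \cite{Cahill} for the mode $\hat c$. We have $|\lambda|<1$.
The number $\kappa$ is the largest signal that any input can produce, so
$\kappa\le1$.

We call the gains \emph{matched} when
\begin{equation}
\tanh g_1=\min(p/q,\,q/p).
\label{match}
\end{equation}
In that case $\hat c$ and $\hat d$ are the input modes themselves:
$(\hat c,\hat d)=(\hat a,\hat b)$ for $\tau>0$, and $(\hat b,\hat a)$ for
$\tau<0$.

\subsection{Optimal phase sensitivity over all input states}

Error propagation gives the phase sensitivity through
\begin{equation}
F\equiv\frac1{(\Delta\phi)^2}=\frac{(\partial_\phi\Pi)^2}{1-\Pi^2},
\label{F}
\end{equation}
understood as a limit where $\Pi=1$. This is also the Fisher information of the
even/odd outcome. In what follows, averages are taken in the phase-shifted
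state $\hat\sigma=e^{i\phi\hat a_1^\dagger\hat a_1}\hat\rho_{\rm in}
e^{-i\phi\hat a_1^\dagger\hat a_1}$, which has the same $N$ and $\bar n$ as the
input. Then $\Pi=\kappa\langle\lambda^{\hat n}\rangle$.

Introduce
\begin{equation}
\hat T=\lambda^{\hat n}\hat c,\qquad
\hat A=\frac{p\hat c+q\hat d^\dagger}{\sqrt{|\tau|}} .
\label{TA}
\end{equation}
By Eq.~(\ref{cd}), $\hat A=\hat a_1$ for $\tau>0$ and $\hat A=\hat a_1^\dagger$
for $\tau<0$. Hence $\langle\hat A^\dagger\hat A\rangle=N+\epsilon$, with
$\epsilon=0$ and $\epsilon=1$ in the two cases. The slope of the signal is (see
Appendix A)
\begin{equation}
\partial_\phi\Pi=-4p\sqrt{|\tau|}\,\kappa^2\,
{\rm Im}\langle\hat A^\dagger\hat T\rangle
=-4pq\kappa^2\,{\rm Im}\langle\hat d\,\hat T\rangle .
\label{slope}
\end{equation}

The first form of the slope leads to our first main result. For every input
state and every $\phi$ (see Appendix B),
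\begin{equation}
F\le\mathcal B\,(N+\epsilon),\qquad
\mathcal B=\frac{4p^2}{w\,(w+|\tau|)^2}.
\label{bound}
\end{equation}
Equation (\ref{pqw}) gives
$\mathcal B\le\kappa^2\cdot4\eta_a/(1-\eta_a)$. The coefficient of the general
loss bound \cite{Escher,DJK} is therefore reduced by at least the factor
$\kappa^2$. When both arms are lossy, this factor decays as $e^{-4g_2}$.

The second form of the slope reduces the two-mode optimization to a problem for
one mode. Define
\begin{equation}
R(\kappa,\lambda)=(1-\lambda^2)\sup_{\chi}
\frac{|\langle\chi|\lambda^{\hat n}\hat c|\chi\rangle|^2}
{1-\kappa^2\langle\chi|\lambda^{\hat n}|\chi\rangle^2},
\label{R}
\end{equation}
where $|\chi\rangle$ runs over the normalized states of mode $\hat c$ for which
the denominator is nonzero. With $N_d=\langle\hat d^\dagger\hat d\rangle$, every
input obeys (see Appendix B)
\begin{equation}
F\le R\,\mathcal B\,\frac{q^2}{|\tau|}\,(N_d+1).
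\label{seed}
\end{equation}
For matched gains and $\phi\to0$, $N_d$ is the photon number injected into one
input port.

Let $F_{\max}(N)$ be the supremum of $F$ over all phases and all inputs whose
mean photon number in the sensing arm is at most $N$. Define
$F^{\rm tot}_{\max}(\bar n)$ in the same way for the total photon number. Our
second main result is the exact optimum for bright light (see Appendix B):
\begin{equation}
\lim_{N\to\infty}\frac{F_{\max}(N)}{N}=R\,\mathcal B,\qquad
\lim_{\bar n\to\infty}\frac{F^{\rm tot}_{\max}(\bar n)}{\bar n}
=\frac{q^2}{p^2+q^2}\,R\,\mathcal B .
\label{opt}
\end{equation}
Both limits are approached by a bright coherent state in $\hat d$ together with
a state $|\chi\rangle$ in $\hat c$ that approaches the supremum in
Eq.~(\ref{R}). At matched gains this is a product input, so entangling the input
ports brings no advantage at leading order.

For all values of the parameters (see Appendix C),
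\begin{equation}
\tfrac14\le R(\kappa,\lambda)\le1,
\label{range}
\end{equation}
and neither constant can be improved. At large $N$, the best $\Delta\phi$ thus
lies between one and two times the closed-form value $1/\sqrt{\mathcal BN}$.

The value of $R$ follows from a tridiagonal eigenvalue problem. For $t>0$ put
$W_n=t(1+\kappa\lambda^n)+(1-\kappa\lambda^n)/t$. Then (see Appendix C)
\begin{equation}
R=(1-\lambda^2)\sup_{t>0}\|J_t\|^2,\qquad
(J_t)_{n,n+1}=(J_t)_{n+1,n}=\frac{|\lambda|^n\sqrt{n+1}}{\sqrt{W_nW_{n+1}}},
\label{jacobi}
\end{equation}
where $n=0,1,\dots$ and all other entries of $J_t$ vanish.

\section{Some Applications}

In the following three regimes, both $R$ and the optimal input can be found
explicitly.

\subsection{A vacuum state and an arbitrary state}

Take matched gains, a vacuum in the input $\hat c$, and an arbitrary state in
the input $\hat d$, with photon distribution $P_j$ and mean $N_d$. Then
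$\Sigma=\kappa^{-1}+x$, where $x=2|\tau|\sin^2(\phi/2)\sinh^22g_1$, and the
coefficient of $\hat d^\dagger\hat d$ in Eq.~(\ref{normal}) is $x/\Sigma$. The
signal is therefore
\begin{equation}
\Pi(\phi)=\kappa\sum_{j}P_j\,(1+\kappa x)^{-(j+1)} .
\label{signal}
\end{equation}

Suppose that the noise modes are in vacuum, arm $b$ is lossless, port $a$ is
detected, and $\tau>0$. Equation (\ref{pqw}) then gives $w+\tau=1$, so
$\kappa=1$ and $\lambda=1-2\tau$. The matching condition becomes
\begin{equation}
\tanh g_2=\sqrt{\eta_a}\tanh g_1,\qquad
\tau=\frac{\eta_e\eta_a}{1+(1-\eta_a)\sinh^2g_1},
\label{null}
\end{equation}
and $\tau$ plays the role of an effective efficiency. Since $\Pi\to1$ and
$\partial\Pi/\partial x\to-(N_d+1)$ as $x\to0$, Eq.~(\ref{F}) yields
\begin{equation}
F|_{\phi\to0}=\tau\,(N_d+1)\sinh^22g_1 .
\label{Fvac}
\end{equation}
Using a second squeezer to empty one output before counting photons is an idea
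known from transmittance and noise sensing \cite{Gong,Shi}. Here it is optimal
in two distinct senses.

First, for $\eta_e=1$ no other measurement does better. Escher et al.\
\cite{Escher} showed that a pure probe whose photon number in the lossy arm has
mean $N$ and variance $\Delta^2$ has quantum Fisher information
\begin{equation}
F_Q\le\frac{4\eta_aN\Delta^2}{(1-\eta_a)\Delta^2+\eta_aN}.
\label{escher}
\end{equation}
For the input $|0\rangle_a|j\rangle_b$, Eq.~(\ref{opa1}) gives
$N=(j+1)\sinh^2g_1$ and $\Delta^2=N\cosh^2g_1$. The right-hand side of
Eq.~(\ref{escher}) then equals Eq.~(\ref{Fvac}) with $N_d=j$. This is linear in
$j$, and $F_Q$ is convex and at least $F$. Hence, for every mixture of Fock
states in mode $b$,
\begin{equation}
F|_{\phi\to0}=F_Q=\frac{\eta_a(N_d+1)\sinh^22g_1}{1+(1-\eta_a)\sinh^2g_1}.
\label{qcrb}
\end{equation}
Without an external phase reference, any state of mode $b$ reduces to such a
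mixture \cite{You}. Equation (\ref{qcrb}) thus extends the lossless saturation
for a vacuum input \cite{WZ} to any loss in the sensing arm. As $g_1\to\infty$,
$F/N$ tends to $4\eta_a/(1-\eta_a)$, the limit for all states and all
measurements.

Second, below a sharp threshold no other input does better. Appendix C shows
that
\begin{equation}
R(1,\lambda)=\frac{1+\lambda}{2}\quad\text{for }\lambda\ge-\tfrac13,\qquad
R(1,\lambda)>\frac{1+\lambda}{2}\quad\text{for }\lambda<-\tfrac13 .
\label{twothirds}
\end{equation}
The condition $\lambda\ge-1/3$ means $\tau\le2/3$. Here $(1+\lambda)/2=w$ and
$4p^2q^2=\tau^2\sinh^22g_1$, so in this range Eq.~(\ref{Fvac}) equals the upper
bound (\ref{seed}). For $\tau\le2/3$ and $\phi\to0$, the vacuum is therefore
exactly optimal at every $N_d$. No squeezed, Fock or entangled state in mode
$\hat c$ improves on it, however many photons that state carries. For
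$\tau>2/3$, some other state $|\chi\rangle$ does better once mode $\hat d$
carries a sufficiently bright coherent state. If the detector is the only
source of loss, the threshold is $\eta_e=2/3$.

\subsection{A cat state and a coherent state}

As all losses vanish at fixed gains, $w\to0$ and $\lambda\to-1$. Write
$\lambda=-l$ with $0<l<1$, and consider the Yurke-Stoler cat state \cite{YS}
\begin{equation}
|\chi\rangle=\frac{e^{-i\pi/4}|i\beta\rangle+e^{i\pi/4}|-i\beta\rangle}{\sqrt2},
\qquad \beta^2=\frac1{2(1-l)} .
\label{cat}
\end{equation}
This state supplies the lower bound in (see Appendix C)
\begin{equation}
\frac{1+l}{2e}\le R(\kappa,-l)\le\frac{4}{e\,l^2(1+l)^2}.
\label{weak}
\end{equation}
Both sides tend to $1/e$ as $l\to1$. Hence the cat state, combined with a bright
coherent state, becomes optimal among all inputs at weak loss, and
$F_{\max}/N\simeq4p^2/(ew)$. A factor $1/e$ of the same kind is known for N00N
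states of optimized size \cite{DJK}.

In contrast, every sequence of two-mode Gaussian inputs satisfies (see
Appendix D)
\begin{equation}
\limsup_{N\to\infty}\frac FN\le\frac{\mathcal B}{(1+l)^2}.
\label{gauss}
\end{equation}
The cat state therefore outperforms all bright Gaussian inputs when
$(1+l)^3>2e$, which holds for $l\ge0.76$. As the losses vanish, its advantage in
$F$ is at least a factor $4/e$. Cat states have been proposed before for
displacement and phase sensing \cite{Munro,Gorshenin,Maliakal}. What
Eqs.~(\ref{weak}) and (\ref{gauss}) add is their optimality for lossy parity
measurement. The comparison concerns prepared states and does not include the
heralding probability considered in Ref.~\cite{Guo}.

\subsection{Two coherent states and the shot-noise limit}

Finally, take equal gains $g$, equal transmissivities $\eta_a=\eta_b=\eta$,
vacuum noise and an ideal detector. The gains are matched, $|\tau|=\eta$ and
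$w=(1-\eta)\cosh2g$. For either port, Eq.~(\ref{opt}) becomes
\begin{equation}
\lim_{\bar n\to\infty}\frac{F^{\rm tot}_{\max}(\bar n)}{\bar n}
=\frac{R\,\eta\tanh^22g}{(1-\eta)\,[1+2(1-\eta)\sinh^2g]^2}.
\label{snl}
\end{equation}
Bright inputs can beat the SNL when this ratio exceeds one, and cannot when it
is below one. For example, at $g=2$ and $\eta=0.9$ the bound $R\le1$ already
puts the ratio below $0.69$.

To locate the threshold at high gain we use, for $\lambda>0$ and $\kappa<1$ (see
Appendix C),
\begin{equation}
\frac{1+\lambda}{2e}\le R(\kappa,\lambda)\le\frac1{e\lambda^2(1-\kappa^2)} .
\label{strong}
\end{equation}
The lower bound comes from a coherent state $|\chi\rangle=|\beta\rangle$ with
$\beta^2=1/[2(1-\lambda)]$. Set $1-\eta=y\,(\sinh g)^{-4/3}$ and let
$g\to\infty$ at fixed $y>0$. Then $\kappa\to0$, $\lambda\to1$ and $R\to1/e$, so
the ratio (\ref{snl}) tends to $1/(4ey^3)$. The critical loss is thus
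\begin{equation}
1-\eta_c\simeq\left(4e\sinh^4g\right)^{-1/3}.
\label{critical}
\end{equation}
Two coherent inputs already reach this threshold, and no bright nonclassical
input shifts it at leading order.

\section{Conclusions}

We have extended the equivalent operator of parity measurement to SU(1,1)
interferometers with unequal gains, losses and thermal noise, and diagonalized
it. This gives a closed-form bound on the sensitivity of every input, and the
exact optimum for bright inputs. In the three regimes considered, the best
partner of a bright coherent beam is a vacuum, a cat state and a coherent state,
respectively. For general parameters the optimum is determined by
Eq.~(\ref{jacobi}), which we have not solved in closed form. The exact optimum
at a fixed finite $N$ also remains open, although Eq.~(\ref{bound}) bounds it.
All results concern the local sensitivity (\ref{F}), for which they provide a
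benchmark for any proposed input state.

\section*{Appendix A}

Here we derive Eqs.~(\ref{normal}), (\ref{diag}) and (\ref{slope}). Parity is an
integral of displacement operators \cite{Royer,Cahill},
\begin{equation}
(-1)^{\hat f^\dagger\hat f}=\int\frac{d^2\zeta}{2\pi}
\exp(\zeta\hat f^\dagger-\zeta^*\hat f).
\tag{A1}
\end{equation}
The substitution $\zeta\to\zeta^*$ shows that the integral is unchanged under
$\hat f\to-\hat f^\dagger$. The operator $\hat f$ for port $a$, or
$-\hat f^\dagger$ for port $b$, equals
\begin{equation}
\hat L=pe^{i\phi}\hat a_1-q\hat b_1^\dagger=u\hat a+v\hat b^\dagger
\tag{A2}
\end{equation}
plus three noise terms. A noise term $k\hat h$ or $k\hat h^\dagger$ with
occupation $\nu$ contributes the thermal average
$\exp[-k^2(2\nu+1)|\zeta|^2/2]$. The product of the three averages is
$e^{-w|\zeta|^2/2}$, so
\begin{equation}
\hat\mu(\phi)=\int\frac{d^2\zeta}{2\pi}\,e^{-w|\zeta|^2/2}
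\exp(\zeta\hat L^\dagger-\zeta^*\hat L).
\tag{A3}
\end{equation}
Normal ordering with respect to $\hat a$ and $\hat b$ supplies a factor
$\exp[-(|u|^2+|v|^2)|\zeta|^2/2]$. The Gaussian integral then gives
$\Sigma^{-1}:\!\exp(-2\hat L^\dagger\hat L/\Sigma)\!:$, which is
Eq.~(\ref{normal}).

At $\phi=0$, $\hat L$ equals $\sqrt\tau\,\hat c$ for $\tau>0$ and
$-\sqrt{|\tau|}\,\hat c^\dagger$ for $\tau<0$. Normal ordering Eq.~(A3) with
respect to $\hat c$ instead gives
\begin{equation}
\hat\mu(0)=\kappa:\!\exp(-2|\tau|\kappa\,\hat c^\dagger\hat c)\!:\;
=\kappa(1-2|\tau|\kappa)^{\hat n}.
\tag{A4}
\end{equation}
Conjugation by the phase shift replaces $\hat a_1$ by $e^{i\phi}\hat a_1$ in
Eq.~(A3), and Eq.~(\ref{diag}) follows. We shall often use
\begin{equation}
1-\lambda=2|\tau|\kappa,\qquad 1-\lambda^2=4w|\tau|\kappa^2,\qquad
16p^2|\tau|\kappa^4=(1-\lambda^2)\,\mathcal B .
\tag{A5}
\end{equation}

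Since $\hat A^\dagger\hat A=\hat a_1^\dagger\hat a_1+\epsilon$, the slope is
$\partial_\phi\Pi=i\langle[\hat\mu(0),\hat A^\dagger\hat A]\rangle$. From
$[\hat c,\lambda^{\hat n}]=-(1-\lambda)\hat T$ we obtain
\begin{equation}
\hat K\equiv[\hat A,\hat\mu(0)]=-2p\sqrt{|\tau|}\,\kappa^2\hat T,\qquad
\partial_\phi\Pi=i\langle\hat K^\dagger\hat A-\hat A^\dagger\hat K\rangle
=2\,{\rm Im}\langle\hat A^\dagger\hat K\rangle .
\tag{A6}
\end{equation}
This is the first form of Eq.~(\ref{slope}). The second follows because
$\hat c^\dagger\hat T$ is Hermitian. The calculation is immediate for states
with a bounded number of photons in the arms. As $\hat K$ is a bounded operator,
the identity integrated over $\phi$ extends by continuity to all states of
finite mean photon number, and its integrand is continuous in $\phi$.

\section*{Appendix B}

Here we prove Eqs.~(\ref{bound}), (\ref{seed}) and (\ref{opt}). Write
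$\|\hat X\|_\sigma=\langle\hat X^\dagger\hat X\rangle^{1/2}$. By
Eqs.~(\ref{slope}) and (A5),
\begin{equation}
F=\mathcal B\,\frac{1-\lambda^2}{1-\Pi^2}
\left({\rm Im}\langle\hat A^\dagger\hat T\rangle\right)^2
=\mathcal B\,\frac{q^2}{|\tau|}\,\frac{1-\lambda^2}{1-\Pi^2}
\left({\rm Im}\langle\hat d\,\hat T\rangle\right)^2 .
\tag{B1}
\end{equation}

\emph{Closed-form bound.} The operator $\hat T^\dagger\hat T$ vanishes on $n=0$.
For $n\ge1$ its eigenvalue is
$n\lambda^{2n-2}\le\sum_{j=0}^{n-1}\lambda^{2j}$. Therefore
\begin{equation}
(1-\lambda^2)\|\hat T\|_\sigma^2\le1-\langle\lambda^{2\hat n}\rangle
\le1-\langle\lambda^{\hat n}\rangle^2\le1-\Pi^2 .
\tag{B2}
\end{equation}
Inserting
$|\langle\hat A^\dagger\hat T\rangle|^2\le(N+\epsilon)\|\hat T\|_\sigma^2$ into
Eq.~(B1) proves Eq.~(\ref{bound}).

\emph{Reduction to one mode.} By Eq.~(\ref{R}), every pure state of mode
$\hat c$ satisfies
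\begin{equation}
\sqrt{1-\lambda^2}\,|\langle\hat T\rangle|\le\sqrt{R}\,\sqrt{1-\Pi^2}.
\tag{B3}
\end{equation}
The left side is convex in the state and the right side is concave, so mixed
states satisfy it too. Using the coherent states $|\gamma\rangle$ of mode
$\hat d$, write
$\langle\gamma|\hat\sigma|\gamma\rangle/\pi=Q(\gamma)\hat\chi_\gamma$. Here $Q$
is a probability density and $\hat\chi_\gamma$ is a state of mode $\hat c$, with
signal $\Pi_\gamma$. Completeness of the coherent states gives
\begin{equation}
\langle\hat d\,\hat T\rangle=\int d^2\gamma\,Q\,\gamma\,
\langle\hat T\rangle_\gamma,\qquad
\langle\hat d\hat d^\dagger\rangle=\int d^2\gamma\,Q\,|\gamma|^2,\qquad
\Pi=\int d^2\gamma\,Q\,\Pi_\gamma .
\tag{B4}
\end{equation}
Apply Eq.~(B3) to each $\hat\chi_\gamma$, and then the Cauchy-Schwarz
inequality:
\begin{equation}
(1-\lambda^2)|\langle\hat d\,\hat T\rangle|^2
\le R\,\langle\hat d\hat d^\dagger\rangle\int d^2\gamma\,Q\,(1-\Pi_\gamma^2)
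\le R\,\langle\hat d\hat d^\dagger\rangle(1-\Pi^2).
\tag{B5}
\end{equation}
Together with Eq.~(B1), this proves Eq.~(\ref{seed}).

\emph{Upper bound in Eq.~(\ref{opt}).} The number $N_d$ is not controlled by $N$
alone, so we first separate the large values of $\hat n$. Let $\hat P$ project
on $\hat n\le m$, and put $\delta_m^2=\sup_{n>m}n\lambda^{2n-2}$, which tends to
zero as $m\to\infty$. Since $\hat T\hat P=\hat P\hat T\hat P$ and
$\hat c^\dagger\hat T\hat P$ is Hermitian,
\begin{equation}
{\rm Im}\langle\hat A^\dagger\hat T\rangle
=\frac q{\sqrt{|\tau|}}\,{\rm Im}\langle\hat P\hat d\,\hat T\hat P\rangle
+{\rm Im}\langle\hat A^\dagger\hat T(1-\hat P)\rangle .
\tag{B6}
\end{equation}
For the second term we use the Cauchy-Schwarz inequality and
\begin{equation}
(1-\lambda^2)\|\hat T(1-\hat P)\|_\sigma^2
\le\delta_m^2(1-\lambda^2)\Pr(n\ge1)
\le\delta_m^2\left(1-\langle\lambda^{2\hat n}\rangle\right)
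\le\delta_m^2(1-\Pi^2).
\tag{B7}
\end{equation}
The first term vanishes if $r=\langle\hat P\rangle$ is zero. Otherwise apply
Eq.~(B5) to the state $\hat P\hat\sigma\hat P/r$, whose signal we call $\Pi_P$.
Because $\hat P$ commutes with $\hat\mu(0)$, the signal $\Pi$ is a convex
combination in which $\Pi_P$ has weight $r$. Concavity gives
$r(1-\Pi_P^2)\le1-\Pi^2$, and hence
\begin{equation}
(1-\lambda^2)|\langle\hat P\hat d\,\hat T\hat P\rangle|^2
\le R\,\|\hat P\hat d^\dagger\|_\sigma^2\,(1-\Pi^2).
\tag{B8}
\end{equation}
With $X=\|\hat P\hat d^\dagger\|_\sigma/\sqrt{|\tau|}$, Eqs.~(B1) and (B6)--(B8)
combine into
\begin{equation}
\sqrt{F/\mathcal B}\le\sqrt R\,qX+\delta_m\sqrt{N+1}.
\tag{B9}
\end{equation}

To bound $X$, note that $\|\hat P\hat c\|_\sigma\le\sqrt{m+1}$. We use the
definition of $\hat A$, and the fact that
$(q\hat c+p\hat d^\dagger)/\sqrt{|\tau|}$ equals $\hat b_1^\dagger$ or
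$\hat b_1$. The triangle inequality gives
\begin{equation}
qX\le\sqrt{N+1}+p\sqrt{\frac{m+1}{|\tau|}},\qquad
pX\le\sqrt{\bar n-N+1}+q\sqrt{\frac{m+1}{|\tau|}} .
\tag{B10}
\end{equation}
These estimates are uniform in the state and in $\phi$. The first one shows that
$\limsup F_{\max}/N\le\mathcal B(\sqrt R+\delta_m)^2$, and we let $m\to\infty$.
The two together give $\sqrt{p^2+q^2}\,X\le\sqrt{\bar n+2}+O(\sqrt{m+1})$, which
yields the bound for $F^{\rm tot}_{\max}$ in the same way.

\emph{Attainability.} States $|\chi\rangle$ with finitely many Fock components
suffice in Eq.~(\ref{R}), because $\hat T$ and $\lambda^{\hat n}$ are bounded.
Take $\hat\sigma$ to be $|\chi\rangle_c|\gamma\rangle_d$, with the phase of
$\gamma$ chosen so that $\gamma\langle\hat T\rangle$ is imaginary. By Eq.~(B1),
$F$ is $\mathcal Bq^2|\gamma|^2/|\tau|$ times the quantity maximized in
Eq.~(\ref{R}), including its prefactor. Moreover,
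$N=q^2|\gamma|^2/|\tau|+O(|\gamma|)$ and
$\bar n=(p^2+q^2)|\gamma|^2/|\tau|+O(|\gamma|)$. Letting $|\gamma|\to\infty$ and
then optimizing $|\chi\rangle$ completes the proof of Eq.~(\ref{opt}).

\section*{Appendix C}

Here we establish the properties of $R$. For
$|\chi\rangle=\sum_n\chi_n|n\rangle$ we have
\begin{equation}
\langle\hat T\rangle=\sum_n\lambda^n\sqrt{n+1}\,\chi_n^*\chi_{n+1},\qquad
\Pi=\kappa\sum_n\lambda^n|\chi_n|^2 .
\tag{C1}
\end{equation}
Throughout, $l=|\lambda|$.

\emph{Eigenvalue formula.} The phases of the $\chi_n$ can be chosen to make
every term of $\langle\hat T\rangle$ nonnegative, without changing $\Pi$. Also,
$2\sqrt{1-\Pi^2}=\inf_{t>0}\sum_nW_n|\chi_n|^2$. With
$y_n=\sqrt{W_n}\,|\chi_n|$ we get
$|\langle\hat T\rangle|/\sqrt{1-\Pi^2}=\sup_t\,y^{\rm T}J_ty/y^{\rm T}y$.
Exchanging the two suprema proves Eq.~(\ref{jacobi}).

\emph{Range of $R$.} Equation (B2) and
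$|\langle\hat T\rangle|\le\|\hat T\|_\sigma$ give $R\le1$. For lower bounds we
use $R\ge(1-l^2)|\langle\hat T\rangle|^2$. Take
$\chi_n=s_ne^{-\beta^2/2}\beta^n/\sqrt{n!}$, with $s_n=1$ for $\lambda\ge0$ and
$s_n=(-1)^{n(n-1)/2}$ for $\lambda<0$. These are the coherent state and the cat
state (\ref{cat}). In both cases $s_ns_{n+1}\lambda^n=l^n$, so
$\langle\hat T\rangle=\beta e^{-(1-l)\beta^2}$. The choice
$\beta^2=1/[2(1-l)]$ gives
\begin{equation}
R\ge\frac{1+l}{2e},
\tag{C2}
\end{equation}
which exceeds $1/4$ for $l^2\ge1/2$. For $l^2\le1/2$, take $\chi_1=1/\sqrt2$ and
$(\chi_0,\chi_2)=(1,\sqrt2\lambda)/\sqrt{2+4l^2}$. This gives
$R\ge(1-l^2)(1+2l^2)/4\ge1/4$, and Eq.~(\ref{range}) follows.

At $\lambda=0$ we have $|\langle\hat T\rangle|=|\chi_0\chi_1|\le1/2$, so
$R\le1/[4(1-\kappa^2)]$, which tends to $1/4$ as $\kappa\to0$. By
Eq.~(\ref{twothirds}), proved next, $R(1,\lambda)\to1$ as $\lambda\to1$. Both
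constants in Eq.~(\ref{range}) are therefore sharp.

\emph{The case $\kappa=1$.} Define
\begin{equation}
r_n=\frac{(n+1)\lambda^{2n}}{(1+\lambda^n)(1-\lambda^{n+1})},\qquad
r_0=\frac1{2(1-\lambda)} .
\tag{C3}
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
|\langle\hat T\rangle|^2\le\Big(\sup_nr_n\Big)
\sum_n(1+\lambda^n)|\chi_n|^2\sum_n(1-\lambda^{n+1})|\chi_{n+1}|^2
=\Big(\sup_nr_n\Big)(1-\Pi^2).
\tag{C4}
\end{equation}
For $\lambda\ge0$, the inequalities
$(n+1)\lambda^n(1-\lambda)\le1-\lambda^{n+1}$ and $2\lambda^n\le1+\lambda^n$
show that $r_n\le r_0$. For $-1/3\le\lambda<0$,
\begin{equation}
\frac{r_1}{r_0}=\frac{4\lambda^2}{(1+\lambda)^2}\le1,\qquad
\frac{r_n}{r_0}\le\frac{(8/3)(n+1)\,9^{-n}}{(8/9)^2}\le\frac18\quad(n\ge2).
\tag{C5}
\end{equation}
Hence $R(1,\lambda)\le(1-\lambda^2)r_0=(1+\lambda)/2$ for $\lambda\ge-1/3$.

Conversely, insert
$|\chi\rangle\propto|0\rangle+s|1\rangle+ks^2|2\rangle$ into Eq.~(\ref{R}), with
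$s$ and $k$ real. For small $s$,
\begin{equation}
R(1,\lambda)\ge\frac{1+\lambda}2\left\{1+\left[2\sqrt2\lambda k-(1+\lambda)k^2
-\frac{1+\lambda}2\right]s^2+O(s^4)\right\}.
\tag{C6}
\end{equation}
The limit $s\to0$ gives $R(1,\lambda)\ge(1+\lambda)/2$. For
$k=\sqrt2\lambda/(1+\lambda)$, the square bracket equals
$-(1-\lambda)(1+3\lambda)/[2(1+\lambda)]$, which is positive when
$\lambda<-1/3$. This proves Eq.~(\ref{twothirds}).

\emph{The limits $\lambda\to\pm1$.} The lower bounds in Eqs.~(\ref{weak}) and
(\ref{strong}) are Eq.~(C2). For the upper bounds, the operator norm of $\hat T$
satisfies
\begin{equation}
\|\hat T\|^2=\sup_n(n+1)l^{2n}\le\frac1{e\,l^2\ln(1/l^2)}
\le\frac1{e\,l^2(1-l^2)} .
\tag{C7}
\end{equation}
With $1-\Pi^2\ge1-\kappa^2$, this proves Eq.~(\ref{strong}). For $\lambda=-l$,
put $z_n=\kappa l^n\le1$. The Cauchy-Schwarz inequality gives, for every $t$,
\begin{equation}
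\sqrt{W_nW_{n+1}}\ge\sqrt{(1+z_n)(1+lz_n)}+\sqrt{(1-z_n)(1-lz_n)}
\ge(1+lz_n)+(1-z_n)\ge1+l .
\tag{C8}
\end{equation}
The norm of $J_t$ is at most twice its largest entry, so
$\|J_t\|\le2\|\hat T\|/(1+l)$. Equations (\ref{jacobi}) and (C7) now give
Eq.~(\ref{weak}).

\section*{Appendix D}

Here we prove Eq.~(\ref{gauss}), with $\lambda=-l<0$. Consider first a Gaussian
state of mode $\hat c$. Let $\mathbf z$ be its mean amplitude
$\langle\hat c\rangle$, written as a real two-vector. Let $V$ be its covariance
matrix, normalized to the identity $I$ for the vacuum, so that $\det V\ge1$. Put
$\Omega=wI+|\tau|V$ and $y=4|\tau|\,\mathbf z^{\rm T}\Omega^{-1}\mathbf z$. The
Gaussian integral (A3) gives
\begin{equation}
\Pi=\frac{e^{-y/2}}{\sqrt{\det\Omega}} .
\tag{D1}
\end{equation}
The derivative of $\Pi$ with respect to $\langle\hat c\rangle^*$ is
$\langle[\hat c,\hat\mu(0)]\rangle=-2|\tau|\kappa^2\langle\hat T\rangle$. Hence
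$|\langle\hat T\rangle|=|\Omega^{-1}\mathbf z|\,\Pi/\kappa^2$.

Let $\Omega_-\le\Omega_+$ be the eigenvalues of $\Omega$, and let $V_-$ be the
smaller eigenvalue of $V$. Then
$|\Omega^{-1}\mathbf z|^2\le y/(4|\tau|\Omega_-)$. Since
$\det\Omega\ge(w+|\tau|)^2\ge1$, we have $e^y\det\Omega-1\ge y\det\Omega$.
Finally, $\Omega_-^2\ge4w|\tau|V_-$ and $\Omega_+\ge|\tau|/V_-$. Using these
three facts in turn,
\begin{equation}
\frac{(1-\lambda^2)|\langle\hat T\rangle|^2}{1-\Pi^2}
\le\frac{w}{\kappa^2\Omega_-}\,\frac{y}{e^y\det\Omega-1}
\le\frac{w}{\kappa^2\Omega_-^2\Omega_+}
\le\frac1{4\kappa^2\tau^2}=\frac1{(1+l)^2}.
\tag{D2}
\end{equation}
If $\hat\sigma$ is a two-mode Gaussian state, all the conditional states
$\hat\chi_\gamma$ of Appendix B are Gaussian. Equation (\ref{seed}) then holds
with $R$ replaced by $(1+l)^{-2}$.

Now take Gaussian inputs with $N\to\infty$. By passing to subsequences, we may
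assume that $\langle\hat n\rangle$ either stays bounded or diverges. If it stays
bounded, Eq.~(\ref{TA}) gives $q^2(N_d+1)/|\tau|=N+O(\sqrt N)$, and
Eq.~(\ref{gauss}) follows. If it diverges, then
${\rm Tr}\,V+|\mathbf z|^2\to\infty$ for the reduced state of $\hat c$. Equation
(D1) with $w$ and $|\tau|$ exchanged evaluates
$\kappa\langle l^{\hat n}\rangle$, and shows that it tends to zero. Both $|\Pi|$
and $\|\hat T\|_\sigma^2$ are bounded by constant multiples of
$\langle l^{\hat n}\rangle$. Equation (B1) then gives $F/N\to0$, which completes
the proof.

\begin{thebibliography}{99}

\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).

\bibitem{Yurke} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A
\textbf{33}, 4033 (1986).

\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat.
Phys. \textbf{7}, 406 (2011).

\bibitem{DJK} R. Demkowicz-Dobrza\'{n}ski, M. Jarzyna, and J.
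Ko{\l}ody\'{n}ski, Prog. Opt. \textbf{60}, 345 (2015).

\bibitem{Birrittella} R. J. Birrittella, P. M. Alsing, and C. C. Gerry, The
parity operator: applications in quantum metrology, arXiv:2008.08658.

\bibitem{Royer} A. Royer, Phys. Rev. A \textbf{15}, 449 (1977).

\bibitem{Cahill} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1857
(1969).

\bibitem{Banaszek} K. Banaszek and K. W\'{o}dkiewicz, Phys. Rev. Lett.
\textbf{76}, 4344 (1996).

\bibitem{Li16} D. Li, B. T. Gard, Y. Gao, C.-H. Yuan, W. Zhang, H. Lee, and
J. P. Dowling, Phys. Rev. A \textbf{94}, 063840 (2016).

\bibitem{Li18} D. Li et al., Effects of loss on the phase sensitivity with
parity detection in an SU(1,1) interferometer, J. Opt. Soc. Am. B \textbf{35},
1080 (2018).

\bibitem{WZ} S. Wang and J.-D. Zhang, SU(1,1) interferometry with parity
measurement, J. Opt. Soc. Am. B \textbf{38}, 2687 (2021); arXiv:2104.09718.

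\bibitem{WZX} S. Wang, J.-D. Zhang, and X.-X. Xu, Quantum-enhanced SU(1,1)
interferometry via a Fock state, arXiv:2105.03820.

\bibitem{Guo} L. Guo, Q. Kang, T. Zhao, C. Liu, X. Su, and L. Hu, Heralded
non-Gaussian squeezed-state inputs for parity-detection SU(1,1) interferometry,
arXiv:2608.04476.

\bibitem{Giese} E. Giese, S. Lemieux, M. Manceau, R. Fickler, and R. W. Boyd,
Phys. Rev. A \textbf{96}, 053863 (2017).

\bibitem{Jana} S. Jana, D. Baheti, P. Grossiord, F. Bretenaker, N. Belabas, and
S. De, Sensitivity evaluation of SU(1,1) interferometers with arbitrary input
probe state and homodyne detections, arXiv:2605.22029.

\bibitem{Kranias} J. Kranias, G. Thekkadath, K. Heshami, and A. Z. Goldberg,
Metrological advantages in seeded and lossy nonlinear interferometers,
arXiv:2311.14172.

\bibitem{Gong} Z. Gong, N. Rodriguez, C. N. Gagatsos, S. Guha, and B. A. Bash,
IEEE J. Sel. Top. Signal Process. \textbf{17}, 473 (2023).

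\bibitem{Shi} H. Shi and Q. Zhuang, npj Quantum Inf. \textbf{9}, 27 (2023).

\bibitem{You} C. You, S. Adhikari, X. Ma, M. Sasaki, M. Takeoka, and J. P.
Dowling, Phys. Rev. A \textbf{99}, 042122 (2019).

\bibitem{YS} B. Yurke and D. Stoler, Phys. Rev. Lett. \textbf{57}, 13 (1986).

\bibitem{Munro} W. J. Munro, K. Nemoto, G. J. Milburn, and S. L. Braunstein,
Phys. Rev. A \textbf{66}, 023819 (2002).

\bibitem{Gorshenin} V. L. Gorshenin and F. Ya. Khalili, Using non-Gaussian
quantum states for detection of a given phase shift, arXiv:2405.07049.

\bibitem{Maliakal} S. Maliakal, Z. Mann, C. Wipf, R. X. Adhikari, S. Direkci,
and Y. Chen, Optimized quantum states for sensing in the presence of loss and
phase noise, arXiv:2606.19649.

\end{thebibliography}

\end{document}
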